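\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Hom}{Hom}
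\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}

\title[Local finiteness and Drinfeld centers]{Local finiteness and the Drinfeld centers \\ of oligomorphic tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Snowden proved that the Drinfeld center of an oligomorphic tensor category consists of Yetter--Drinfeld modules, assuming that the measure is quasi-regular and that certain conjugacy sets have isolated points. We show that, for every measure, the support of a central object generates a locally finite normal subgroup. We use this to determine the center for every Fra\"iss\'e class with strong amalgamation, with no hypothesis on the measure and no orbit-counting hypothesis. We also show that the Yetter--Drinfeld description is false in general, for any choice of group: there are semi-simple oligomorphic categories whose centers are not semi-simple.
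\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS1} attach a tensor category $\uPerm(G,\mu)$ to an oligomorphic group $G$ with a measure $\mu$, and this often leads to a pre-Tannakian category $\cT$. Etingof and Snowden \cite{ES} began the study of the Drinfeld center $\cZ(\cT)$. They defined a category $\cY$ of Yetter--Drinfeld modules, built from the conjugacy classes of $G$ with open centralizer, and gave conditions under which $\cY \to \cZ(\cT)$ is an equivalence. In this paper, we remove or weaken those conditions, and show that some condition is necessary.

\subsection{Statement of results}

Throughout, $G$ is a closed oligomorphic group of permutations of a non-empty countable set $\Omega$, and $\mu$ is an arbitrary measure for $G$ with values in a field $k$. We let $\cT$ be an \emph{envelope}: a pre-Tannakian category that contains $\uPerm(G,\mu)$ as a full tensor subcategory, and in which every object is a subquotient of a permutation module. We call $\cT$ \emph{c-stable} if the half-braidings of Yetter--Drinfeld modules extend from $\uPerm(G,\mu)$ to $\cT$, so that the functor $\cY \to \cZ(\cT)$ is defined (\S\ref{ss:fund}). This is automatic for the abelian envelopes $\uRep(G,\mu)$ of quasi-regular measures.

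The group $G$ has \emph{no algebraicity} if the pointwise stabilizer of each finite set $A \subset \Omega$ has only infinite orbits outside $A$. For Fra\"iss\'e limits, this is the strong amalgamation property.

\begin{theorem} \label{thm1}
Suppose $G$ has no algebraicity. Then, for every measure and every c-stable envelope $\cT$, the functor $\cY \to \cZ(\cT)$ is an equivalence. Moreover, $\cT \to \cZ(\cT)$ is an equivalence if and only if $G$ contains no transposition.
\end{theorem}

The first assertion is proved in \cite[Theorem~5.16]{ES} under two further hypotheses: that $\mu$ is quasi-regular, and that an orbit-counting condition (S) holds. Theorem~\ref{thm1} also covers, for instance, Deligne's category of the symmetric groups in positive characteristic (Example~\ref{ex:modular}). The characteristic~$0$ case of that example is due to Flake, Harman, and Laugwitz \cite{FL,FHL}.

Our second theorem concerns arbitrary $G$. Each object of $\cZ(\cT)$ has a support, which is a closed conjugation-stable subset of $G$. We say that $D \subset G$ is \emph{uniformly locally finite} if, for each $n$, the subgroups generated by $n$ elements of $D$ are finite of bounded order.

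\begin{theorem} \label{thm2}
Let $\cT$ be any envelope.
\begin{enumerate}
\item The support of every object of $\cZ(\cT)$ is uniformly locally finite.
\item If $G$ has no non-trivial locally finite normal subgroup, then $\cT \to \cZ(\cT)$ is an equivalence.
\item Suppose $\cT$ is c-stable. Then $\cY \to \cZ(\cT)$ is fully faithful. It is an equivalence if every non-empty closed conjugacy set that is both uniformly locally finite and $\cT$-small has an isolated point.
\end{enumerate}
\end{theorem}

The term ``$\cT$-small'' is from \cite{ES} and is recalled in \S\ref{ss:isolated}. Part~(c) strengthens the main theorem of that paper \cite[Theorem~4.24]{ES} in two ways: the measure is arbitrary, and only uniformly locally finite sets need to be examined. It also removes the hypothesis from the full faithfulness statement \cite[Corollary~4.9]{ES}. The hypothesis of (b) does not mention the measure, and holds, for example, whenever $G$ preserves a total order on $\Omega$.

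One might hope that $\cY \to \cZ(\cT)$ is always an equivalence once $G$ is chosen well, the best choice being the oligomorphic fundamental group of $\cT$ (see \cite[Remark~4.7(d)]{ES}). This is false. For semi-simple $\cT$, the category $\cY$ is semi-simple, and we prove the following.

\begin{theorem} \label{thm3}
\leavevmode
\begin{enumerate}
\item Suppose $k$ is algebraically closed, $\cT$ is semi-simple, and every \'etale algebra in $\cT$ comes from a $G$-set. Then $\cY \to \cZ(\cT)$ is an equivalence if and only if $\cZ(\cT)$ is semi-simple.
\item The semi-simple category attached to $\bZ/2 \wr \Aut(\bQ,<)$ has a center that is not semi-simple.
\item The center of Knop's semi-simple category $\uRep(\GL_t(\bF_2))$ at $t=0$ contains an object that is not a subquotient of a Yetter--Drinfeld module, for any choice of group.
\end{enumerate}
\end{theorem}

The example in (b) is the one left open in \cite[Remark~4.25]{ES}; we describe its center completely in Theorem~\ref{thm:wreath}. In it, the algebraic closure of $n$ points has at most $2n$ points, so even this much algebraicity invalidates Theorem~\ref{thm1}. The parameter in (c) is the one excluded in \cite[\S 7.6]{ES}.

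\subsection{Overview of method}

An object of $\cZ(\cT)$ gives a point $\gamma$ of the fundamental group $\pi$ of $\cT$, with values in a commutative algebra $R$ of finite length. Following \cite{ES}, we encode $\gamma$ by idempotents $\beta_{x,y}$, which say that ``$\gamma$ sends $x$ to $y$.'' The main new observation is that the group $\pi(S)$ is finite for every algebra $S$ of finite length. Indeed, a point is determined by one idempotent in a finite dimensional commutative algebra. We apply this to $n$ independent copies of $\gamma$ over $S=R^{\otimes n}$. The finite group they generate surjects onto the group generated by any $n$ elements of the support.

When $G$ has no algebraicity, local finiteness forces elements of the support to move each point only to a ``twin,'' that is, a point with which it can be transposed. A finite difference identity in transpositions then bounds the number of points moved. To treat all measures at once, we first show that reasoning with elements remains valid without quasi-regularity (\S\ref{ss:elements}).

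The idempotents $\beta_{x,y}$, the notion of support, and the use of isolated points all come from \cite{ES}. Lemma~\ref{lem:baf} and Proposition~\ref{prop:isolated} adapt the proofs of Theorem~3.5 and Proposition~4.22 there. Lemma~\ref{lem:commutator} uses a standard method for excluding group identities; see Ab\'ert \cite{Abert} and Bodirsky--Schneider--Thom \cite{BST}, and \cite{MP} for recent work on groups with no algebraicity.

\subsection{Notation}

A \emph{$G$-set} has open stabilizers and finitely many orbits. A \emph{conjugacy set} is a conjugation-stable subset of $G$. An \emph{algebra} is commutative, associative, and unital. We use the following symbols:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$G(A)$] the pointwise stabilizer of a finite set $A \subset \Omega$
\item[$\cC(X)$] the permutation module on a $G$-set $X$
\item[$\Gamma(M)$] the space $\Hom(\bone,M)$
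\item[$\omega(M)$] the space of elements of $M$ (\S\ref{ss:elements})
\item[$\pi$] the fundamental group of $\cT$ (\S\ref{ss:fund})
\end{description}

\section{Envelopes}

In this section, we fix the setting and explain how to work with elements in it. Background on measures and permutation modules can be found in \cite[\S 3]{ES}.

\subsection{Set-up} \label{ss:setup}

\begin{definition}
An \emph{envelope} for $(G,\mu)$ is a pre-Tannakian category $\cT$ with a fully faithful tensor functor $\uPerm(G,\mu) \to \cT$, such that every object of $\cT$ is a subquotient of some $\cC(X)$.
\end{definition}

Examples include $\uRep(G,\mu)$, when $\mu$ is quasi-regular and nilpotent endomorphisms have trace zero \cite[\S 13]{HS1}, and the second Delannoy category \cite{CS}. See \cite{HS2} for the relation to discrete pre-Tannakian categories. Fix an envelope $\cT$.

Let $X$ be a transitive $G$-set. Then $\cC(X)$ is an \'etale algebra with $\Gamma(\cC(X))=k$. Every $\cC(X)$-module is a summand of a free module, so the category $\cT_X$ of $\cC(X)$-modules in $\cT$ is pre-Tannakian. In particular, its unit object is simple and its non-zero objects are faithfully flat \cite[\S 2]{HS2}. Thus $f^* \colon \cC(X) \to \cC(Y)$ is injective for any map $f \colon Y \to X$ of transitive $G$-sets. Since each transitive $G$-set is a quotient of an orbit on a power of $\Omega$, every object of $\cT$ is a subquotient of $\cC(\Omega^s)^{\oplus r}$ for some $r$ and $s$.

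\subsection{Elements} \label{ss:elements}

For an object $M$ and a $G$-set $X$, put
\[
M(X)=\Hom(\cC(X),M)=\Gamma(\cC(X) \otimes M), \qquad \omega(M)=\varinjlim_U M(G/U).
\]
Here $M(X)$ is contravariant in $X$, and $U$ runs over the open subgroups of $G$. The transition maps are injective by \S\ref{ss:setup}. Given $m \in M(X)$ and $x \in X$, we define the \emph{value} $m(x) \in \omega(M)$ by pulling $m$ back along a map $G/U \to X$ with $1 \mapsto x$. The rule $g \cdot m(x)=m(gx)$ defines an action of $G$ on $\omega(M)$ with open stabilizers.

\begin{proposition} \label{prop:elements}
\leavevmode
\begin{enumerate}
\item The functor $\omega$ is left exact, and $\omega(\cC(X))$ is the space of Schwartz functions on $X$. A map $m \colon \cC(X) \to M$ sends the point mass $\delta_x$ to $m(x)$.
\item Taking values identifies $M(X)$ with the set of $G$-equivariant functions $X \to \omega(M)$.
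\item There is a natural associative and symmetric bilinear map $\omega(M) \times \omega(N) \to \omega(M \otimes N)$. If $m$ and $n$ are non-zero, then $m \otimes n$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Left exactness is clear. By full faithfulness, $\Hom(\cC(G/U),\cC(X))$ is the space of $U$-invariant functions on $X$. The identity of $\cC(X)$ has values $\delta_x$, and the last statement follows by naturality.

(b) We may assume that $X$ is transitive. The map is injective because the transition maps are. Let $\phi \colon X \to \omega(M)$ be equivariant. By the definition of $\omega$, there are a map $f \colon Y \to X$ of transitive $G$-sets and $m \in M(Y)$ with $m(y)=\phi(f(y))$ for one $y$, and hence for all $y$. The two pull-backs of $m$ to $Y \times_X Y$ have the same values, so they agree. The algebra $\cC(Y)$ is faithfully flat in $\cT_X$, so its Amitsur complex
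\[
0 \to \cC(X) \to \cC(Y) \to \cC(Y \times_X Y)
\]
is exact. Tensoring with $M$ and applying $\Gamma$ shows that $m$ descends to $M(X)$.

(c) For small $U$, the elements $m$ and $n$ are morphisms in $\cT_{G/U}$ from the unit to $\cC(G/U) \otimes M$ and $\cC(G/U) \otimes N$. We define $m \otimes n$ to be their tensor product in $\cT_{G/U}$. Non-zero maps out of the unit are injective, and a tensor product of injections is injective.
\end{proof}

We will use two consequences freely. First, a map $\cC(X) \to M$ factors through a subobject $N$ if and only if its values lie in $\omega(N)$. Second, let $S$ be an algebra in $\cT$. Then $\omega(S)$ is a commutative $k$-algebra. By (b) applied to the sets $G/U \times X$, the algebra $\omega(S \otimes \cC(X))$ consists of the functions $X \to \omega(S)$ that are equivariant for some open subgroup, under pointwise multiplication.

\subsection{The fundamental group} \label{ss:fund}

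For an algebra $S$ in $\cT$, let $\pi(S)$ be the group of tensor automorphisms of the functor $M \mapsto S \otimes M$ from $\cT$ to $S$-modules. There is a commutative Hopf algebra $\cO(\pi)$ in the ind-category of $\cT$ such that $\pi(S)$ is the set of algebra homomorphisms $\cO(\pi) \to S$ \cite[\S 8]{Deligne}. It is the sum of the images of the coefficient maps $M \otimes M^* \to \cO(\pi)$. By \S\ref{ss:setup}, it suffices to take $M=\cC(\Omega^n)$ for $n \ge 0$.

The center $\cZ(\cT)$ is equivalent to the category of $\cO(\pi)$-modules in $\cT$ \cite[Proposition~2.2]{ES}, and $\cT \to \cZ(\cT)$ is restriction along the counit. By a \emph{finite quotient} of $\cO(\pi)$ we mean a quotient algebra that lies in $\cT$. On each $M \in \cZ(\cT)$, the algebra $\cO(\pi)$ acts through a finite quotient, namely its image in $M \otimes M^*$.

An element of $G$ is \emph{c-smooth} if its centralizer is open. Let $C$ be a finite union of c-smooth conjugacy classes; it is a $G$-set under conjugation. The bijections $(g,x) \mapsto (g,gx)$ of $C \times X$ define a tensor automorphism of the functor $\cC(C) \otimes -$ on $\uPerm(G,\mu)$.

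\begin{definition}
The envelope $\cT$ is \emph{c-stable} if, for every $C$, this automorphism extends to a (necessarily unique) point $\gamma_C \in \pi(\cC(C))$. In this case, we put $\cY=\bigoplus_C \cT_C$, where $C$ runs over the c-smooth conjugacy classes. We define $\cY \to \cZ(\cT)$ by restriction along the maps $\gamma_C \colon \cO(\pi) \to \cC(C)$.
\end{definition}

If every object of $\cT$ is a quotient of some $\cC(X)$, then the extension can be constructed using presentations, so $\cT$ is c-stable. This applies to $\uRep(G,\mu)$ for quasi-regular $\mu$, where we recover the functor of \cite[\S 4.5]{ES}, and to all semi-simple envelopes. The condition is vacuous if the identity is the only c-smooth element.

\section{Local finiteness}

In this section, we prove parts (a) and (b) of Theorem~\ref{thm2}.

\subsection{Matrix coefficients}

Let $S$ be an algebra in $\cT$, and let $\gamma \in \pi(S)$. Since $\gamma$ is natural and monoidal, it acts on $S \otimes \cC(\Omega^n)$ by an $S$-algebra automorphism. It therefore acts on functions $\Omega^n \to \omega(S)$, and it fixes the $G$-invariant $k$-valued functions. For $x,y \in \Omega^n$, put
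\[
\beta_{x,y}=\beta_{x,y}(\gamma)=(\gamma \delta_x)(y) \in \omega(S).
\]
These are the values of the coefficient map $\cC(\Omega^n \times \Omega^n) \to \cO(\pi) \to S$, and so they determine $\gamma$. For idempotents $e$ and $e'$, we write $e \le e'$ if $ee'=e$.

\begin{lemma} \label{lem:beta}
\leavevmode
\begin{enumerate}
\item We have $g\beta_{x,y}=\beta_{gx,gy}$ for $g \in G$, and $\beta_{x,y}=\prod_i \beta_{x_i,y_i}$.
\item The element $\beta_{x,y}$ is idempotent, and vanishes unless $x$ and $y$ lie in the same orbit. If $y \ne y'$, then $\beta_{x,y}\beta_{x,y'}=0$.
\item We have $\beta_{x,y}(\gamma)\beta_{y,z}(\gamma') \le \beta_{x,z}(\gamma'\gamma)$ and $\beta_{y,x}(\gamma^{-1})=\beta_{x,y}(\gamma)$.
\item Let $s \in \omega(S)$ be non-zero. For each $x$, there are $y$ and $y'$ with $s\beta_{x,y} \ne 0$ and $s\beta_{y',x} \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\gamma$ acts by morphisms in $\cT$ and is monoidal. Let $\phi \colon \Omega^n \to \omega(S)$ be equivariant for some open subgroup. Applying $\gamma$ to the identity $\phi\delta_x=\phi(x)\delta_x$ and evaluating at $y$ gives
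\begin{equation} \label{eq:basic}
\beta_{x,y} \cdot (\gamma\phi)(y)=\beta_{x,y} \cdot \phi(x).
\end{equation}
Taking $\phi=\delta_x$ shows that $\beta_{x,y}$ is idempotent. Taking $\phi$ to be the indicator function of the orbit of $x$ gives the vanishing. For $y \ne y'$, the tuples $(x,x)$ and $(y,y')$ lie in different orbits, so (a) finishes the proof of (b).

Now apply \eqref{eq:basic} to $\gamma'$, with $\phi=\gamma\delta_x$. We find
\[
\beta_{y,z}(\gamma')\beta_{x,z}(\gamma'\gamma)=\beta_{y,z}(\gamma')\beta_{x,y}(\gamma),
\]
which gives the inequality in (c). With $\gamma'=\gamma^{-1}$ and $z=x$, it gives $\beta_{y,x}(\gamma^{-1}) \le \beta_{x,y}(\gamma)$, and equality follows by symmetry. Finally, the functions $\gamma^{\pm 1}(s\delta_x)=s\gamma^{\pm 1}(\delta_x)$ are non-zero, which proves (d).
\end{proof}

\begin{proposition} \label{prop:finite}
For every algebra $S$ in $\cT$, the group $\pi(S)$ is finite. Its order is at most $2^d$, where $d=\dim \Hom(\cC(\Omega^2),S)$.
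\end{proposition}

\begin{proof}
By Proposition~\ref{prop:elements}, the equivariant functions $\Omega^2 \to \omega(S)$ form a commutative $k$-algebra of dimension $d$. Such an algebra has at most $2^d$ idempotents. By Lemma~\ref{lem:beta}(a,b), the function $(x,y) \mapsto \beta_{x,y}(\gamma)$ on $\Omega^2$ is one of them, and it determines $\gamma$.
\end{proof}

\subsection{Support}

The \emph{support} of $\gamma \in \pi(S)$ is the closed conjugacy set
\[
D(\gamma)=\{ g \in G \mid \beta_{x,gx} \ne 0 \text{ for all $n$ and all $x \in \Omega^n$} \}.
\]
The support of a finite quotient $R$ of $\cO(\pi)$ is that of the corresponding point of $\pi(R)$. The support of $M \in \cZ(\cT)$ is that of the image of $\cO(\pi)$ in $M \otimes M^*$.

\begin{lemma} \label{lem:baf}
Let $s \in \omega(S)$ be non-zero. Then there is $g \in G$ with $s\beta_{x,gx} \ne 0$ for all tuples $x$.
\end{lemma}

\begin{proof}
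Apply the two halves of Lemma~\ref{lem:beta}(d) alternately. This yields sequences $(x_i)$ and $(y_i)$, each running through all of $\Omega$, such that $s\prod_{i \le n}\beta_{x_i,y_i} \ne 0$ for all $n$. By Lemma~\ref{lem:beta}(b), the tuples $(x_1,\ldots,x_n)$ and $(y_1,\ldots,y_n)$ lie in the same orbit. Thus $x_i \mapsto y_i$ is a well-defined permutation $g$ in the closure of $G$, and so $g \in G$. Each $\beta_{x,gx}$ is a product of finitely many of the idempotents $\beta_{x_i,y_i}$, and the claim follows.
\end{proof}

Taking $s=\beta_{x,y}$ and using Lemma~\ref{lem:beta}(b), we obtain
\begin{equation} \label{eq:support}
\beta_{x,y} \ne 0 \quad \Longleftrightarrow \quad y=gx \text{ for some } g \in D(\gamma).
\end{equation}
Our notion of support therefore agrees with that of \cite[\S\S 4.6, 8.2]{ES}. Taking $s=1$ shows that $D(\gamma)$ is non-empty when $S \ne 0$.

If $D(\gamma) \subset \{1\}$, then $\gamma=1$. Indeed, $\beta_{x,y}=0$ for $y \ne x$ by \eqref{eq:support}. Hence $1-\beta_{x,x}$ is killed by every $\beta_{x,y}$, and so it vanishes by Lemma~\ref{lem:beta}(d).

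\subsection{The main theorem}

\begin{theorem} \label{thm:ulf}
Let $R$ be an algebra in $\cT$, and let $\gamma \in \pi(R)$. Any $n$ elements of $D(\gamma)$ generate a quotient of a subgroup of $\pi(R^{\otimes n})$. In particular, $D(\gamma)$ is uniformly locally finite.
\end{theorem}

\begin{proof}
Let $g_1,\ldots,g_n \in D(\gamma)$. Let $\gamma_i \in \pi(R^{\otimes n})$ be the image of $\gamma$ under the inclusion of the $i$th factor. Suppose that a word $w$ in $n$ letters satisfies $w(\gamma_1,\ldots,\gamma_n)=1$. It suffices to show that $w(g_1,\ldots,g_n)$ fixes each point $x_0 \in \Omega$.

Apply the letters of $w$ to $x_0$ one at a time. This gives points $x_0,\ldots,x_\ell$ with $x_j=g_{i_j}^{\epsilon_j}x_{j-1}$, where $\epsilon_j=\pm 1$, and $x_\ell=w(g_1,\ldots,g_n)x_0$. Consider the idempotent
\[
p=\prod_{j=1}^{\ell} \beta_{x_{j-1},x_j}(\gamma_{i_j}^{\epsilon_j}) \in \omega(R^{\otimes n}).
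\]
By Lemma~\ref{lem:beta}(c), each factor has the form $\beta_{a,g_ia}(\gamma_i)$ for some $i$ and some $a \in \Omega$. Collecting the factors with the same $i$, we get
\[
p=\beta_{a_1,g_1a_1}(\gamma) \otimes \cdots \otimes \beta_{a_n,g_na_n}(\gamma)
\]
for suitable tuples $a_1,\ldots,a_n$. Each tensor factor is non-zero, so $p \ne 0$ by Proposition~\ref{prop:elements}(c). On the other hand, Lemma~\ref{lem:beta}(c) gives
\[
p \le \beta_{x_0,x_\ell}(w(\gamma_1,\ldots,\gamma_n))=\beta_{x_0,x_\ell}(1).
\]
Hence $x_\ell=x_0$. The last statement follows from Proposition~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(a,b)]
Part (a) is a special case of Theorem~\ref{thm:ulf}. It shows that the support of $M \in \cZ(\cT)$ generates a locally finite normal subgroup. If this subgroup is trivial, then $\cO(\pi)$ acts on $M$ through the counit. This proves (b).
\end{proof}

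\begin{example}
The group $\Aut(\bQ,<)$ is torsion-free, so the first and second Delannoy categories are their own centers. Next, let $g \ne 1$ be a homeomorphism of the Cantor set. Choose a non-empty clopen set $W$ disjoint from $gW$, and a homeomorphism $h$ of infinite order supported in $W$. Then $g^{-1}h^{-1}gh$ agrees with $h$ on $W$, so it has infinite order. Thus Theorem~\ref{thm2}(b) also applies to the homeomorphism group of the Cantor set. This recovers the results of \cite{ES} on these three categories.
\end{example}

\section{Yetter--Drinfeld modules}

In this section, we prove Theorem~\ref{thm2}(c). We assume that $\cT$ is c-stable. Note that $\beta_{x,y}(\gamma_C)$ is the indicator function of the set $\{g \in C \mid gx=y\}$.

\subsection{Full faithfulness}

\begin{proposition} \label{prop:full}
The functor $\cY \to \cZ(\cT)$ is fully faithful.
\end{proposition}

\begin{proof}
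Let $M$ and $N$ be $\cC(C)$-modules, where $C$ is a finite union of c-smooth classes, and let $f \colon M \to N$ be $\cO(\pi)$-linear. Regard $f$ as an invariant of the $\cC(C \times C)$-module $N \otimes M^*$, and let $I \subset \cC(C \times C)$ be its annihilator. Then $\omega(I)$ contains the functions $\beta_{x,y} \otimes 1-1 \otimes \beta_{x,y}$. Given $g \ne h$ in $C$, choose $x$ with $gx \ne hx$, and put $y=gx$. The corresponding function takes the value $1$ at $(g,h)$, and so $\delta_{(g,h)} \in \omega(I)$. Thus $I$ contains the Schwartz space of the complement of the diagonal. It follows that $f$ is $\cC(C)$-linear.
\end{proof}

\subsection{Isolated points} \label{ss:isolated}

\begin{proposition} \label{prop:isolated}
Let $R$ be a finite quotient of $\cO(\pi)$ with support $D$, and let $C$ be the conjugacy class of an isolated point of $D$. Then $C$ is c-smooth, and there is a non-zero idempotent $e \in \Gamma(R)$ such that $\cO(\pi) \to eR$ factors through $\gamma_C$.
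\end{proposition}

\begin{proof}
For $h \in C$, choose a tuple $a$ such that $h$ is the only element of $D$ sending $a$ to $ha$. Put $e_h=\beta_{a,ha}$, which is non-zero. We claim that
\begin{equation} \label{eq:eh}
e_h\beta_{x,y}=\begin{cases} e_h & \text{if $y=hx$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
The second case follows from \eqref{eq:support}, applied to the tuples $(a,x)$ and $(ha,y)$. It implies that $e_h(1-\beta_{x,hx})$ is killed by every $\beta_{x,y}$, so the first case follows from Lemma~\ref{lem:beta}(d).

By \eqref{eq:eh}, the idempotent $e_h$ does not depend on $a$, and $e_he_{h'}=0$ for $h \ne h'$. Thus $h \mapsto e_h$ is an injective equivariant function $C \to \omega(R)$. Since stabilizers in $\omega(R)$ are open, $C$ is c-smooth. Proposition~\ref{prop:elements}(b) gives a map $j \colon \cC(C) \to R$ with values $e_h$. It is multiplicative, as this can be checked on point masses. Put $e=j(1)$, so that $j \colon \cC(C) \to eR$ is an algebra homomorphism.

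It remains to show that $s=e\beta_{x,y}-j(\beta_{x,y}(\gamma_C))$ vanishes for all $x$ and $y$. By \eqref{eq:eh}, we have $se_h=0$ for all $h \in C$. Write $s=m(z)$, where $m \colon \cC(Z) \to R$ and $Z$ is transitive. By equivariance, all values of the product map $m \cdot j \colon \cC(Z \times C) \to R$ vanish, so this map is zero. Evaluating it on $\delta_z \otimes 1$ gives $s=se=0$.
\end{proof}

\begin{corollary} \label{cor:criterion}
If the support of every non-zero finite quotient of $\cO(\pi)$ has an isolated point, then $\cY \to \cZ(\cT)$ is an equivalence.
\end{corollary}

\begin{proof}
Let $M \in \cZ(\cT)$ be non-zero. Apply Proposition~\ref{prop:isolated} to the image of $\cO(\pi)$ in $M \otimes M^*$. Then $M=eM \oplus (1-e)M$, where $eM$ is a non-zero Yetter--Drinfeld module. By induction on length, $M$ comes from $\cY$. Now use Proposition~\ref{prop:full}.
\end{proof}

A conjugacy set $D$ is \emph{$\cT$-small} if there is an object $M$ of $\cT$ such that, for every transitive $G$-set $X$, the permutation module on $\{(x,gx) \mid x \in X,\ g \in D\}$ embeds in $\cC(X) \otimes M$. The support of a finite quotient of $\cO(\pi)$ is $\cT$-small, for any measure \cite[Corollary~8.12]{ES}. Together with Theorem~\ref{thm:ulf} and Corollary~\ref{cor:criterion}, this completes the proof of Theorem~\ref{thm2}.

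\begin{example}
Let $G$ be the group of row and column finite invertible matrices over $\bF_q$, as in \cite[\S 7.1]{ES}. We show that $\cY \to \cZ(\cT)$ is an equivalence for every measure and every c-stable envelope. Let $D$ be a non-empty closed conjugacy set that is uniformly locally finite. Choose $s$ such that any two elements of $D$ generate a group of order less than $q^{s+1}-1$.

Suppose that $g \in D$, and that $W \cap gW=0$ for some space $W$ of column vectors of dimension $s+1$. Choose $h \in G$ that fixes $gW$ pointwise and acts on $W$ with order $q^{s+1}-1$. Then $g^{-1} \cdot h^{-1}gh$ agrees with $h$ on $W$, a contradiction. Hence $\dim(W+gW) \le \dim W+s$ for all finite dimensional $W$. By \cite[Lemma~7.6 and Proposition~7.2]{ES}, it follows that $g$ differs from a scalar matrix in finitely many entries. Thus $D$ is countable, and it has an isolated point by the Baire category theorem.
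\end{example}

\section{Groups with no algebraicity}

In this section, we prove Theorem~\ref{thm1}. We assume that $G$ has no algebraicity. Points $x,y \in \Omega$ are \emph{twins} if they are equal or if the transposition $(x\ y)$ belongs to $G$. This is a $G$-invariant equivalence relation, and each class is either a single point or infinite.

\subsection{Commutators}

\begin{lemma} \label{lem:commutator}
Suppose that $g \in G$ moves every point of an infinite orbit $O$ of $G(B)$, where $B$ is finite. Then the elements $hg^{-1}h^{-1}g$, for $h \in G$, have unbounded order.
\end{lemma}

\begin{proof}
Put $F_0=B \cup gB$, so that $G(F_0)$ preserves both $O$ and $gO$. For each $n$, we construct distinct points $x_0,\ldots,x_n \in O$, an element $h \in G(F_0)$, and a finite set $F \supset F_0$ with two properties:
\begin{enumerate}[(i)]
\item $gx_n \notin hF$;
\item every $u \in hG(F)$ satisfies $ug^{-1}u^{-1}gx_i=x_{i+1}$ for $0 \le i<n$.
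\end{enumerate}
This will prove the lemma. For $n=0$, take $h=1$, $F=F_0$, and any $x_0 \in O \setminus g^{-1}F_0$.

Suppose the data are given for $n$. The point $z=h^{-1}gx_n$ lies in $gO \setminus F$, so its $G(F)$-orbit is infinite. After replacing $h$ by an element of $hG(F)$, we may assume $z \notin gF$. Put $y=g^{-1}z \in O$ and $F'=F \cup \{z\}$. We have $y \notin F$, and $y \ne z$ since $g$ moves $y$. Thus the $G(F')$-orbit of $y$ is infinite.

After replacing $h$ by an element of $hG(F')$, which changes neither $z$ nor $hF'$, we may assume that the point $x_{n+1}=hy \in O$ differs from $x_0,\ldots,x_n$ and that $gx_{n+1} \notin hF'$. We also have $gx_{n+1} \ne x_{n+1}=hy$. Hence (i) and (ii) hold for $n+1$, with the set $F' \cup \{y\}$.
\end{proof}

\begin{proposition} \label{prop:twins}
If the conjugacy class of $g \in G$ is uniformly locally finite, then $gx$ is a twin of $x$ for every $x \in \Omega$.
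\end{proposition}

\begin{proof}
By Lemma~\ref{lem:commutator}, every infinite orbit of every $G(B)$ contains a fixed point of $g$. For distinct points $a$ and $b$, write $a \approx b$ if $a$ and $b$ lie in the same $G(B)$-orbit for every finite set $B \subset \Omega \setminus \{a,b\}$. This relation is symmetric and $G$-invariant.

Suppose $y=gx$ differs from $x$, and let $B$ be a finite set containing neither point. Then $x \notin B \cup g^{-1}B$, so the $G(B \cup g^{-1}B)$-orbit of $x$ contains a fixed point $v$ of $g$. We have $v \in G(B)x$, and also $v=gv \in gG(g^{-1}B)x=G(B)y$. Thus $x \approx y$.

Now choose $z \ne y$ in the $G(B \cup \{x\})$-orbit of $y$. Then $z \notin B \cup \{x\}$ and $z \approx x$. Each of the pairs
\[
(x,y), \qquad (x,z), \qquad (y,z), \qquad (y,x)
\]
is in the $G(B)$-orbit of the previous one. Indeed, the three steps use the choice of $z$, the relation $x \approx y$, and the relation $z \approx x$, respectively. So some element of $G(B)$ exchanges $x$ and $y$. Since $B$ is arbitrary and $G$ is closed, $(x\ y)$ belongs to $G$.
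\end{proof}

\subsection{Finite differences}

Local finiteness alone does not bound the number of points moved: if there are infinitely many non-trivial twin classes, one can transpose two points in each. The next result rules this out.

\begin{proposition} \label{prop:difference}
Suppose $\cT$ is c-stable. Let $R$ be an algebra that is a subquotient of $\cC(\Omega^s)^{\oplus r}$, and let $\gamma \in \pi(R)$. Then every $g \in D(\gamma)$ moves at most $3s$ points.
\end{proposition}

\begin{proof}
Suppose $g$ moves more than $3s$ points, and put $m=s+1$. We can then choose $a_1,\ldots,a_m$ such that the $2m$ points $a_i$ and $b_i=ga_i$ are distinct: at each step, take a moved point outside the earlier points $a_j$ and $g^{\pm 1}a_j$. By Theorem~\ref{thm:ulf} and Proposition~\ref{prop:twins}, the twin class of $b_i$ contains $a_i$, and so it is infinite. Choose a twin $c_i$ of $b_i$, in such a way that all $3m$ points are distinct. Let $U$ be the pointwise stabilizer of these points, and put $\tau_i=(b_i\ c_i) \in G$.

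The element $\tau_i$ is centralized by $U$; let $C_i$ be its conjugacy class. Pulling $\gamma_{C_i}$ back along the map $G/U \to C_i$, $u \mapsto u\tau_iu^{-1}$, gives a point $\hat\tau_i \in \pi(\cC(G/U))$. Consider
\[
\Delta=(1-\hat\tau_1) \cdots (1-\hat\tau_m).
\]
This is a natural endomorphism of the exact functor $M \mapsto \cC(G/U) \otimes M$. The $\tau_i$ commute, and every $s$-tuple is fixed by at least one of them. Hence $\Delta$ vanishes on $\cC(\Omega^s)$. By exactness, it vanishes on the subquotient $R$ as well.

Apply $\Gamma$, so that $\Delta$ acts naturally on $M(G/U)$. For $M=\cC(X)$, this is the action of $\prod_i (1-\tau_i)$ on the $U$-invariant functions on $X$. We use naturality for the coefficient map $\cC(\Omega^m \times \Omega^m) \to R$ and the function $\delta_{(a,b)}$. This gives
\[
0=\Delta(\beta_{a,b})=\sum_{J \subset \{1,\ldots,m\}} (-1)^{\# J} \beta_{a,b^J},
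\]
where $b^J$ is obtained from $b$ by replacing $b_i$ with $c_i$ for $i \in J$. The idempotents $\beta_{a,b^J}$ are pairwise orthogonal, so $\beta_{a,b}=0$. This contradicts $g \in D(\gamma)$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $D$ be the support of a non-zero finite quotient of $\cO(\pi)$. By Proposition~\ref{prop:difference}, some $g \in D$ moves a maximal finite number of points. Let $A$ be the set of these points. An element of $D$ that agrees with $g$ on $A$ moves all of $A$, so it moves nothing else and equals $g$. Thus $g$ is isolated in $D$, and $\cY \to \cZ(\cT)$ is an equivalence by Corollary~\ref{cor:criterion}.

If $G$ has no transposition, then every support lies in $\{1\}$ by Theorem~\ref{thm:ulf} and Proposition~\ref{prop:twins}. Thus $\cT \to \cZ(\cT)$ is an equivalence. If $C$ is a class of transpositions, then $\cO(\pi)$ does not act on $\cC(C)$ through the counit.
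\end{proof}

Since the support of $\gamma_C$ contains $C$, the proof also identifies the c-smooth elements. They are the permutations that move finitely many points and preserve each twin class.

\begin{example} \label{ex:modular}
Let $\cT$ be the abelian tensor subcategory generated by the permutation representation in an ultraproduct of the categories $\Rep_{\bF_p}(\mathfrak{S}_n)$. This pre-Tannakian category is due to Deligne; see \cite[\S 1, Example~2]{Harman}. It is an envelope for the infinite symmetric group. Its measure is not quasi-regular, as a product of $p$ consecutive integers vanishes in $\bF_p$. It is c-stable: a c-smooth class gives a conjugacy class in $\mathfrak{S}_n$ for all large $n$, which acts on every representation. Thus $\cZ(\cT)=\bigoplus_\lambda \cT_{C_\lambda}$, where $\lambda$ runs over the partitions with no part equal to $1$ and $C_\lambda$ is the class with cycle type $\lambda$.
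\end{example}

\section{Centers that are not semi-simple}

In this section, we prove Theorem~\ref{thm3}. If $\cT$ is semi-simple, then free $\cC(C)$-modules are projective, and hence so are all $\cC(C)$-modules. So $\cY$ is semi-simple, whichever group is used to define it.

\subsection{A criterion}

\begin{proof}[Proof of Theorem~\ref{thm3}(a)]
We have just seen one direction. Suppose that $\cZ(\cT)$ is semi-simple, and let $R$ be a finite quotient of $\cO(\pi)$. By Proposition~\ref{prop:full}, it suffices to show that $\cO(\pi) \to R$ factors through some $\gamma_C$. As $R$ is a direct sum of minimal ideals, it is a product of simple algebras, and we may assume that it is simple.

Then $R$ is a simple object of $\cZ(\cT)$, so $\bone$ occurs exactly once in $R \otimes R^*$. The canonical maps $\bone \to R \otimes R^* \to \bone$ are non-zero morphisms in $\cZ(\cT)$, because the antipode of $\cO(\pi)$ is an involution. Their composition $\dim R$ is therefore non-zero. Thus the radical of the trace pairing on $R$ is a proper ideal, and so it vanishes. This shows that $R$ is \'etale, and so $R \cong \cC(X)$ for a $G$-set $X$.

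For $z \in X$, apply Lemma~\ref{lem:baf} with $s=\delta_z$. We obtain a unique $g_z \in G$ such that $\beta_{x,y}(z)$ is $1$ if $y=g_zx$ and $0$ otherwise. The map $z \mapsto g_z$ is equivariant, so its image $C$ is a finite union of c-smooth classes. The pull-back $\cC(C) \to \cC(X)$ gives the required factorization.
\end{proof}

\subsection{A wreath product}

Suppose that $k$ has characteristic different from $2$. Let $H=\Aut(\bQ,<)$, and let $N$ be the group of all functions $\bQ \to \bZ/2$. The group $G=N \rtimes H$ acts on $\Omega=\bQ \times \bZ/2$. Write $\bQ^{(j)}$ for the $G$-set of increasing $j$-tuples in $\bQ$.

Restricting actions to $H$ and applying the Delannoy measure, in which an open interval has measure $-1$, defines a measure $\mu$ for $G$. It is regular, since a transitive $G$-set maps onto some $\bQ^{(j)}$ with fibers of $2$-power size. Restriction to the Delannoy category shows that nilpotent endomorphisms have trace zero. We thus have a semi-simple envelope $\cT$ \cite[Theorem~13.2]{HS1}; this is the category of \cite[Remark~4.25]{ES}.

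Let $w=w_0 \cdots w_m$ be a word in the letters $0$ and $1$. We say that $f \in N$ \emph{avoids} $w$ if there is no increasing tuple $(y_0,\ldots,y_m)$ with $f(y_i)=w_i$ for all $i$. A \emph{step function} is an element of $N$ that is fixed by an open subgroup of $H$. Let $C_w$ be the set of step functions that avoid $w$. These functions change value a bounded number of times, so $C_w$ is a finite union of c-smooth classes. Regarding the values of $f$ as $0,1 \in k$, we define
\[
\theta_w \colon \bigoplus_{j=0}^m \cC(\bQ^{(j)}) \to \cC(C_w), \qquad
\theta_w(\phi)(f)=\sum_{j=0}^m \int_{\bQ^{(j)}} \phi_j(y) f(y_1) \cdots f(y_j) \, dy.
\]

\begin{theorem} \label{thm:wreath}
\leavevmode
\begin{enumerate}
\item The map $\theta_w$ is injective, and its image $B_w$ is the image of $\cO(\pi)$ in $\cC(C_w)$.
\item Every finite quotient of $\cO(\pi)$ is a quotient of some $B_w$. Thus $\cZ(\cT)$ is the union of the categories of $B_w$-modules, which are full subcategories.
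\item The category $\cZ(\cT)$ is not semi-simple.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1: generators.} Let $R$ be a finite quotient of $\cO(\pi)$. Since $H$ is torsion-free, Theorem~\ref{thm:ulf} shows that the support of $R$ lies in $N$. So $\beta_{(x,i),(y,j)}=0$ for $x \ne y$. Put $e_x=\beta_{(x,0),(x,1)}$. By Lemma~\ref{lem:beta}, each row and column of the $2 \times 2$ matrix $(\beta_{(x,i),(x,j)})_{i,j}$ sums to $1$. Hence this matrix has off-diagonal entries $e_x$ and diagonal entries $1-e_x$. In particular, $N$ fixes $e_x$. It follows that $R$ is the sum of the images of the maps
\[
\theta^j \colon \cC(\bQ^{(j)}) \to R, \qquad \delta_y \mapsto e_{y_1} \cdots e_{y_j}.
\]

\textit{Step 2: relations.} For a word $w$ and an increasing tuple $y$ of the same length $n$, put
\[
e^w_y=\prod_{w_i=1} e_{y_i} \prod_{w_i=0} (1-e_{y_i}).
\]
Whether this vanishes depends only on $w$, as $H$ is transitive on $\bQ^{(n)}$. For fixed $y$, these are $2^n$ orthogonal idempotents fixed by $U=N \rtimes H(y)$. Since $R$ has finite length, it is the sum of the images of $\theta^0,\ldots,\theta^J$ for some $J$. Semi-simplicity then gives
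\[
\dim \omega(R)^U \le \sum_{j=0}^J \#(U \backslash \bQ^{(j)}) \le \sum_{j=0}^J (2n+1)^j.
\]
For large $n$, this is less than $2^n$, and so $e^w_y=0$ for some word $w=w_0 \cdots w_m$.

Whenever such a relation holds in a finite quotient $R$, every monomial in the $e_x$ is a linear combination of monomials of degree at most $m$. In that case, $R$ is the sum of the images of $\theta^0,\ldots,\theta^m$. In $\cC(C_w)$, the element $e_x$ is the function $f \mapsto f(x)$, so the relation holds there. This shows that $B_w$ is the image of $\cO(\pi)$.

\textit{Step 3: injectivity.} Let $\phi \ne 0$. Take $j$ maximal with $\phi_j \ne 0$, and choose $x=(x_1,\ldots,x_j)$ with $\phi_j(x) \ne 0$. Put $x_0=-\infty$ and $x_{j+1}=\infty$. Consider the $2^j$ step functions that equal $1-w_i$ on the interval $(x_i,x_{i+1})$ for $0 \le i \le j$, and take arbitrary values at $x_1,\ldots,x_j$.

Each such $f$ avoids $w$. Indeed, if $y_0<\cdots<y_j$ and $f(y_i)=w_i$ for all $i$, then induction gives $y_i \ge x_{i+1}$, which is impossible for $i=j$. Now take the alternating sum over these $f$. For $i \le j$, the alternating sum of $f(y_1) \cdots f(y_i)$ vanishes unless $i=j$ and $y=x$. So the alternating sum of $\theta_w(\phi)(f)$ is $\pm\phi_j(x) \ne 0$. Thus the kernel of $\theta_w$ has no non-zero elements. As it is a quotient of a permutation module, it is zero. This proves (a).

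\textit{Step 4: proof of (b).} Given $R$, choose $w$ as in Step~2, and let $R'$ be the image of $\cO(\pi)$ in $R \times B_w$. The relation $e^w_y=0$ holds in $R'$, so $\bigoplus_{j \le m} \cC(\bQ^{(j)}) \to R'$ is surjective. Its composition with $R' \to B_w$ is an isomorphism by (a). Hence $R' \cong B_w$, and $R$ is a quotient of $B_w$.

\textit{Step 5: proof of (c).} Let $C \cong \bQ$ be the class consisting of the indicator functions of the intervals $[x,\infty)$. Let $B$ be the image of $\cO(\pi)$ in $\cC(C)$. In $B$, we have $e_ye_z=e_{\min(y,z)}$. So the image $L$ of $\theta^1$ is a non-zero ideal. By semi-simplicity, $\Gamma(L)$ is spanned by $\theta^1(1)$. This is the function $x \mapsto \mu([x,\infty))=1-1=0$. Hence $L \ne B$, and $B$ is not a simple object of $\cZ(\cT)$. But its endomorphism ring is $\Gamma(B)=k$, so it is indecomposable.
\end{proof}

This proves Theorem~\ref{thm3}(b). The algebra $B$ is a subalgebra of $\cC(\bQ)$ that is not \'etale; such subalgebras in the Delannoy category are studied in \cite{ES2}.

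In this example, every central object is at least a subquotient of a Yetter--Drinfeld module: a $B_w$-module $M$ is a quotient of $B_w \otimes M \subset \cC(C_w) \otimes M$. We now show that this too can fail.

\subsection{Knop's category at $t=0$}

Let $k$ have characteristic $0$, let $V$ be an $\bF_2$-vector space of countably infinite dimension, and let $G=\GL(V)$ act on $\Omega=V$. For each $t \in k$, there is a measure $\mu_t$ with $\mu_t(V)=t$. The Karoubi envelope of $\uPerm(G,\mu_t)$ is Knop's category $\uRep(\GL_t(\bF_2))$ \cite[\S 15]{HS1}. It is semi-simple when $t \notin \{1,2,4,\ldots\}$ \cite[\S 8]{Knop}, and in particular when $t=0$. Each of its objects is a summand of a sum of objects $\cC(V^n)$.

Composition of invariant matrices between the $\cC(V^n)$ is polynomial in $t$. For $t=2^d$, restricting matrices to $V_d=\bF_2^d$ gives a tensor functor to $\Rep(\GL_d(\bF_2))$. This functor is injective on any given $\Hom$ space once $d$ is large. Therefore, an identity that is polynomial in $t$ holds for all $t$ if it holds for all the spaces $V_d$.

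\begin{proof}[Proof of Theorem~\ref{thm3}(c)]
Let $k[V]$ denote $\cC(V)$ with the convolution product, and write $[x]$ for its point masses. We view elements of $\cC(V) \otimes k[V]$ as functions of $v \in V$ with values in $k[V]$. Let $R$ be the factor of this algebra cut out by the invariant idempotent $p(v)=(1+[v])/2$. For $x,y \in V$, define an element of $R$ by
\[
\beta_{x,y}(v)=p(v) \left( \delta_{y,x} \frac{1+[x]}{2}+\delta_{y,x+v} \frac{1-[x]}{2} \right).
\]
This matrix defines an $R$-linear endomorphism $\gamma$ of $R \otimes \cC(V)$.

Over $V_d$, the Fourier transform identifies $[x]$ with the function $f \mapsto (-1)^{f(x)}$ on $V_d^*$. It identifies $R$ with the algebra of functions on pairs $(v,f)$ with $f(v)=0$. At such a pair, $\gamma$ is the action of the element $x \mapsto x+f(x)v$ of $\GL_d(\bF_2)$. Consequently $\gamma^2=1$, and the tensor powers of $\gamma$ commute with all invariant matrices. These identities then hold for all $t$, and so $\gamma$ defines a point of $\pi(R)$. This makes $R$ an object of the center.

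Let $\chi \in \Gamma(\cO(\pi))$ be the character of $\cC(V)$. Its image in $R$ is $\bar\chi=\int_V \beta_{x,x} \, dx$. Over $V_d$, this counts fixed vectors, and so it takes the values $2^d$ and $2^{d-1}$. Hence $(\bar\chi-t)(\bar\chi-t/2)=0$ for all $t$. For $v \ne 0$, the formula for $\beta$ gives
\[
\bar\chi(v)=\tfrac{1}{2}(t \, p(v)+\sigma), \qquad \sigma=\int_V [x] \, dx,
\]
where $\sigma$ is the constant function $1$ on $V$. At $t=0$, we conclude that $\bar\chi^2=0$ and $\bar\chi \ne 0$.

On a Yetter--Drinfeld module, for any group, $\chi$ acts through an algebra $\Gamma(\cC(C))$, which is a product of copies of $k$. So $\chi$ is annihilated there by a polynomial with distinct roots, and the same is true on every subquotient. Thus $R$ is not such a subquotient.
\end{proof}

\section{Further discussion}

We do not have a description of $\cZ(\cT)$ for every $G$. Any such description must depend on the measure in an essential way. For $G=\GL(V)$ as above, the center is semi-simple when $t \notin \{0,1,2,4,\ldots\}$ by \cite[\S\S 7.6--7.7]{ES}. At $t=0$ it is not, since $\chi$ acts on $R$ by a non-zero nilpotent. We have not computed the whole center at $t=0$.

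We also do not know whether the converse of Theorem~\ref{thm2}(b) holds for c-stable envelopes. It does hold when $G$ has no algebraicity. In that case, a transposition generates a non-trivial locally finite normal subgroup. Conversely, suppose that $g$ has a conjugacy class generating a locally finite group. Extending the construction of Lemma~\ref{lem:commutator} to a single commutator of infinite order is a back-and-forth argument: between steps, one adds to $F$ the next point of $\Omega$ and its $h$-preimage, after first changing $h$ so that condition (i) is preserved. We do not carry this out here, and use the statement only in the following proved form: when $G$ has no algebraicity and $\cT$ is c-stable, $\cZ(\cT) \ne \cT$ if and only if $G$ has a non-trivial uniformly locally finite conjugacy class. This follows from Theorem~\ref{thm1}, Theorem~\ref{thm:ulf}, and Proposition~\ref{prop:twins}.

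\end{document}
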